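\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title[$K$-theory along families of invariant ideals]{$K$-theory of $C^*$-algebras of product systems along families of invariant ideals}
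\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Huef, Ng and Sims showed that an invariant ideal in the coefficient algebra of a rank-two product system induces a morphism of short exact sequences for $K_0$. We determine the middle map when the $K_0$-groups of the coefficients are free, as they are for ample Deaconu--Renault groupoids. For one ideal, the whole six-term sequence is the long exact sequence in Koszul homology. For a finite family of ideals closed under intersections, we compute the obstruction to splitting all the sequences compatibly. It has order at most two. It vanishes if chains in the family have at most three members, or four when the zeroth homology is finitely generated, and both bounds are optimal. For ample Deaconu--Renault groupoids of rank $k$, we prove that $K$-theory and homology agree naturally in the ideal exactly after inverting the primes $p\le k/2+1$.
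\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to compute the maps in $K$-theory between the ideals of the Cuntz--Nica--Pimsner algebra of a rank-two product system that come from invariant ideals of the coefficient algebra. The second is to find, for ample Deaconu--Renault groupoids of any rank, exactly which primes must be inverted for $K$-theory to agree with homology naturally in the ideal.

The starting point is a theorem of an Huef, Ng and Sims. Let $B$ be the algebra of a rank-two product system over $A$. An invariant ideal $I$ of $A$ generates an ideal $B_I$ of $B$, and the two generating bimodules induce commuting endomorphisms $t_1,t_2$ of $K_0(I)$. When the $K_1$-groups of the coefficients vanish, \cite[Theorems~4.5 and~6.4]{aHNS} give exact sequences
\begin{equation}\label{eq:ses}
0\longrightarrow H_0(I)\xrightarrow{\ j\ } K_0(B_I)\xrightarrow{\ \tau\ } H_2(I)\longrightarrow 0,
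\end{equation}
where $H_0(I)=\coker(1-t_1,1-t_2)$ and $H_2(I)=\ker(1-t_1)\cap\ker(1-t_2)$. They also show that the inclusion of $I$ in $A$ induces a morphism between these sequences. This extends their work on $2$-graphs \cite{aHNS1}, and it is enough for their application to stable finiteness. However, a morphism of short exact sequences does not determine its middle map. Even when both sequences split, $K_0(B_I)\to K_0(B)$ is a triangular matrix with an unknown corner $H_2(I)\to H_0(A)$.

The individual groups were computed for $2$-graphs by Evans \cite{Evans}, and for ample rank-two Deaconu--Renault groupoids by Farsi, Kumjian, Pask and Sims \cite{FKPS}. Proietti and Yamashita \cite{PY} identify $K$-theory with homology rationally for a much larger class of groupoids. These results suggest that all the corners can be made zero at once. As far as we know, this integral question has not been addressed. We show that the answer is yes for one ideal and no in general, and we compute the obstruction.

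In \S\ref{sec:class} we attach to every diagram $M$ of abelian groups a class $o(M)\in\Ext^4(M,M)$, induced by the nonzero element of the topological Hochschild cohomology group $\THH^4(\Z)\cong\Z/2$. In \S\ref{sec:K} we apply it to product systems whose coefficients have free $K_0$-groups and trivial $K_1$-groups. For a single ideal, Theorem~\ref{thm:one} identifies the entire six-term sequence with the long exact sequence in Koszul homology. For a finite family of ideals closed under intersections, Theorem~\ref{thm:family} shows that the class of \eqref{eq:ses}, as an extension of functors, is an explicit pullback of $o(H_0)$. So it is determined by the Koszul complex and has order at most two. It vanishes if chains of nonzero ideals in the family have at most three members, or at most four when the groups $H_0(I)$ are finitely generated.

In \S\ref{sec:DR} we specialise to ample rank-two Deaconu--Renault groupoids, where the hypotheses on $K$-groups are automatic, and prove that both bounds are optimal (Theorem~\ref{thm:sharp}). In particular, there is a finite $2$-graph for which the functor $I\mapsto K_0(B_I)$ is not isomorphic to $H_0\oplus H_2$. Finally, in \S\ref{sec:higher} we treat rank $k$. A natural isomorphism between $K$-theory and homology exists for all systems of rank $k$ if and only if every prime $p\le k/2+1$ has been inverted (Theorem~\ref{thm:higher}).

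Several ideas come from elsewhere. The passage to a crossed product by $\Z^k$ is the method of \cite{Evans,FKPS}. The first $k$-invariant of $ku$ as a ring spectrum appears in \cite{DS}. Our proof that $o$ is nonzero adapts Carlsson's counterexample to Steenrod's problem on equivariant Moore spaces \cite{Carlsson}. In \S\ref{sec:higher} we use Li's spectrum of an ample groupoid \cite{Li}, Adams' integrality argument for the Chern character \cite{Adams}, and cubes of finite spans as in \cite{LLS}. We do not determine the extension \eqref{eq:ses} for product systems whose coefficients have non-free $K_0$-groups.

\section{Preliminaries}

\subsection{Product systems and the associated algebras}\label{ssec:ps}

Throughout, $A$ is a separable $C^*$-algebra and $(X_n)_{n\in\N^k}$ is a product system of countably generated right-Hilbert $A$-bimodules. We assume that the left actions $\phi_n$ are injective and take values in $\K(X_n)$. Let $B$ be the Cuntz--Nica--Pimsner algebra and $\psi$ its universal representation \cite{Fowler,SY}. Then $\psi$ is injective on $A$, the elements $\psi(x)\psi(y)^*$ span a dense subspace of $B$, and $\psi^{(n)}(\phi_n(a))=\psi(a)$ for all $a\in A$. There is a gauge action of $\T^k$ on $B$. For $k=2$, $B$ is the algebra denoted $\mathcal O_{Y_1}$ in \cite{aHNS}.

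An ideal $I$ of $A$ is \emph{invariant} if $IX_n\subset X_nI$ for all $n$. We write $B_I$ for the ideal of $B$ generated by $\psi(I)$. When $IX_n=X_nI$, as in the groupoid case, $B_I$ is the range of the inclusion $\phi$ of \cite[Theorem~4.5]{aHNS}. The ideal $I$ acts by compact operators on $X_{e_i}I$, so this bimodule induces an endomorphism $t_i$ of $K_*(I)$. The $t_i$ are natural in $I$, and they commute (see the proof of Proposition~\ref{prop:orbits}).

For an abelian group $N$ with commuting endomorphisms $t_1,\dots,t_k$, let $C(N)=\bigwedge^*\Z^k\otimes N$ be the Koszul complex of $1-t_1,\dots,1-t_k$. Write $N[t^{-1}]$ for the result of inverting all the $t_i$. Each $t_i$ acts as the identity on Koszul homology, so
\begin{equation}\label{eq:loc}
C(N)\to C(N[t^{-1}])\ \text{ is a quasi-isomorphism.}
\end{equation}
The second complex computes $H_*(\Z^k;N[t^{-1}])$. We put $C(I)=C(K_0(I))$ and $H_n(I)=H_n(C(I))$.

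\subsection{Deaconu--Renault groupoids}\label{ssec:DR}

Let $T$ be an action of $\N^k$ by surjective local homeomorphisms on a second-countable totally disconnected locally compact Hausdorff space $\Omega$, and let $G_T$ be its groupoid. Then $C^*(G_T)$ is the algebra $B$ of a product system over $C_0(\Omega)$ \cite[Theorem~5.20]{CLSV}. If $U\subset\Omega$ is open and invariant, then $I=C_0(U)$ is invariant and $B_I=C^*(G_T|_U)$. Moreover $K_1(I)=0$, the group $K_0(I)=C_c(U,\Z)$ is free, and $t_i$ is summation over the fibres of $T_i$ \cite[\S\S5--6]{aHNS}. We write $C(U)$ and $H_n(U)$ for the Koszul complex and its homology. The latter is the groupoid homology of $G_T|_U$ \cite[\S6]{FKPS}.

\subsection{Diagrams}

Let $P$ be a finite poset and $R$ a subring of $\Q$. A \emph{diagram} is a functor from $P$ to $R$-modules, or equivalently a module over the incidence algebra of $P$. The \emph{height} of $P$ is the largest number of elements in a chain. A \emph{labelled set} is a set $V$ with a map $\lab\colon V\to P$. It determines a projective diagram $RV$, whose value at $a$ is free on $V_{\le a}=\{v:\lab v\le a\}$.

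A \emph{coefficient system} $\mathcal M$ assigns an abelian group $\mathcal M(a,b)$ to each pair $a\le b$, contravariantly in $a$ and covariantly in $b$. Its cohomology $H^*(P;\mathcal M)$ is that of the standard complex $\prod_{a_0<\dots<a_n}\mathcal M(a_0,a_n)$ \cite{BW}. For diagrams $M$ and $N$, the spectral sequence from $H^*(P;\Ext^*_R(M,N))$ to $\Ext_P^*(M,N)$ \cite{JP} has two rows, and gives an exact sequence
\begin{equation}\label{eq:BW}
H^n(P;\Hom_R(M,N))\longrightarrow\Ext^n_P(M,N)\longrightarrow H^{n-1}(P;\Ext^1_R(M,N)).
\end{equation}
This holds for any small category in place of $P$, and is compatible with restriction along functors.

The \emph{face poset} of a finite simplicial complex $W$ consists of its nonempty simplices. A local system on $W$ is a diagram on this poset. For local systems $M,N$ with $M$ pointwise free, $\Ext_P^n(M,N)=H^n(W;\Hom_R(M,N))$.

\begin{lemma}\label{lem:subdiv}
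Let $P'$ be a finite poset, let $P$ be the face poset of the $d$-skeleton of its order complex, and let $\mu\colon P\to P'$ send a chain to its maximum. Then $\mu^*\colon H^d(P';\mathcal M)\to H^d(P;\mu^*\mathcal M)$ is injective for every coefficient system $\mathcal M$.
\end{lemma}

The proof is in Appendix~\ref{sec:app}.

\subsection{Spectra and \texorpdfstring{$K$}{K}-theory}

We work with $\infty$-categories of spectra and modules \cite{HA}, so diagrams of spectra are homotopy coherent. We identify a module with its Eilenberg--Mac Lane spectrum, and a complex of diagrams with a diagram of $R$-module spectra. Brackets $[-,-]$ denote homotopy classes of $R$-linear maps of diagrams. A subscript $h\Z^k$ denotes homotopy orbits.

There is a functor $K$ from separable $C^*$-algebras to $KU$-modules whose homotopy groups are the usual $K$-groups, and which takes short exact sequences to cofibre sequences. For a $\Z^k$-$C^*$-algebra $D$, the assembly map is a $KU$-linear equivalence
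\begin{equation}\label{eq:BC}
K(D)_{h\Z^k}\simeq K(D\rtimes\Z^k),
\end{equation}
natural for equivariant homomorphisms. This is the Baum--Connes theorem for $\Z^k$; see \cite{BEL,Kranz} for this formulation.

We use B\"okstedt's calculations that $\THH_3(\Z)=\Z/2$, that $\THH_4(\Z)=0$, and that $\THH_*(\F_2)$ is concentrated in even degrees \cite{Bok}; see also \cite{FLS,FP}. We also use that the stable homology groups $H_n(H\Z;\Z)$ are finite for $n>0$, and have no $p$-torsion for $n<2p-2$.

\section{A characteristic class for diagrams of abelian groups}\label{sec:class}

This section is independent of operator algebras. Let $(\E,R,k)$ be either $(ku,\Z,2)$ or $(\ell,\Z_{(p)},2p-2)$, where $\ell$ is the connective Adams summand at the prime $p$. For $p=2$ we have $\ell=ku_{(2)}$. In each case $\E$ is a commutative ring spectrum \cite{BR}, and $\pi_*\E=R[v]$ with $v$ in degree $k$. So every $\E$-module $Y$ lies in a natural cofibre sequence
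\begin{equation}\label{eq:v}
\Sigma^kY\xrightarrow{\ v\ }Y\longrightarrow R\otimes_\E Y\xrightarrow{\ \delta\ }\Sigma^{k+1}Y.
\end{equation}

The $R$-bimodule $R\otimes_\E R$ has homotopy $R$ in degrees $0$ and $k+1$, and zero otherwise. Its $k$-invariant is an element $o\in\THH^{k+2}(R)$, that is, a bimodule map $R\to\Sigma^{k+2}R$. For an $R$-module $M$, put $\Theta M=R\otimes_\E M$, with $R$ acting on the left factor. Tensoring the Postnikov triangle of the bimodule with $M$ gives a natural $R$-linear triangle
\begin{equation}\label{eq:o}
\Sigma^{k+1}M\xrightarrow{\ \iota\ }\Theta M\xrightarrow{\ \epsilon\ }M\xrightarrow{\ o(M)\ }\Sigma^{k+2}M .
\end{equation}
We normalise $\iota$ so that $\delta\iota$ is the identity. The map $\delta$ is a map of spectra, and need not be $R$-linear.

Applied to a diagram $M$, this defines $o(M)\in\Ext_P^{k+2}(M,M)$. The class commutes with maps of diagrams and with restriction along functors. The class for $ku$ localises at $2$ to the class for $ku_{(2)}$. For $ku$ we have $2o=0$, since $\THH^4(\Z)\cong\Ext(\THH_3(\Z),\Z)=\Z/2$.

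Let $C$ be a complex of projective diagrams in degrees $0,\dots,k$, with homology $H_*$. Then $[C,\Sigma^nH_0]=0$ for $n>k$. By \eqref{eq:o}, the augmentation $c\colon C\to H_0$ therefore has a unique lift $\tilde c\colon C\to\Theta H_0$. Let $i\colon\Sigma^kH_k\to C$ be the inclusion. Since $[\Sigma^kH_k,\Sigma^nH_0]=0$ for $n\le0$, there is a unique
\[
e(C)\in[\Sigma^kH_k,\Sigma^{k+1}H_0]=\Ext^1_P(H_k,H_0)\qquad\text{such that}\qquad \iota\circ e(C)=\tilde c\circ i .
\]

\begin{lemma}\label{lem:e}
Let $C$ be as above. Let $F$ be a projective resolution of a diagram $M$, let $F_{\le k}$ consist of its terms in degrees at most $k$, and put $\Syz M=\ker(F_k\to F_{k-1})$.
\begin{enumerate}
\item The dimension-shifting isomorphism $\Ext_P^1(\Syz M,M)\cong\Ext_P^{k+2}(M,M)$ carries $e(F_{\le k})$ to $\pm o(M)$.
\item If $M=H_0(C)$, and $\kappa\colon H_k(C)\to\Syz M$ is induced by a chain map $C\to F_{\le k}$ over $M$, then $e(C)=\kappa^*e(F_{\le k})$.
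\item If $o(M)\ne0$ and some chain map $F_{\le k}\to C$ induces a split injection $M\to H_0(C)$, then $e(C)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lift $F_{\le k}\to\Theta M$ and the identity of $M$ extend to a morphism from the triangle $\Sigma^k\Syz M\to F_{\le k}\to M\to\Sigma^{k+1}\Syz M$ to \eqref{eq:o}. Its first component is $e(F_{\le k})$, by uniqueness. This proves~(1). Uniqueness of the lifts also shows that $g_*e(C')=g^*e(C)$ for every chain map $g\colon C'\to C$ between complexes of this kind. This gives~(2), and together with~(1) it gives~(3).
\end{proof}

\begin{proposition}\label{prop:ext}
Let $Y$ be a diagram of connective $\E$-modules such that $R\otimes_\E Y\simeq C$, with $C$ as above. Then \eqref{eq:v} induces an exact sequence of diagrams
\[
0\to H_0\to\pi_kY\to H_k\to0,
\]
and its class is $\pm e(C)$.
\end{proposition}

\begin{proof}
The long exact sequence of \eqref{eq:v} gives $\pi_0Y=H_0$ and the short exact sequence. Pull \eqref{eq:v} back along $i$, and then push it out along the truncation $\Sigma^kY\to\Sigma^kH_0$. Neither operation changes $\pi_k$ of the middle term. So the extension is classified, up to sign, by the composite
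\[
\Sigma^kH_k\xrightarrow{\ i\ }C\xrightarrow{\ \delta\ }\Sigma^{k+1}Y\longrightarrow\Sigma^{k+1}H_0 .
\]
Applying $R\otimes_\E-$ to $Y\to H_0$ gives an $R$-linear lift of $c$, which must be $\tilde c$. By naturality of $\delta$, the composite is $\delta\tilde ci=\delta\iota\, e(C)=e(C)$.
\end{proof}

We now study when $o(M)$ vanishes. The proof of the next lemma is in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:finite}
Let $\mathcal A_n$ be a skeleton of the category of finite abelian groups killed by $2^n$. Then $H^3(\mathcal A_n;\Ext^1_\Z(-,-))=0$.
\end{lemma}

\begin{proposition}\label{prop:vanish}
Let $\E=ku$, and let $M$ be a diagram of abelian groups on $P$. Then $o(M)=0$ in each of the following cases:
\begin{enumerate}
\item $P$ is totally ordered;
\item $P$ has height at most three;
\item $P$ has height at most four and every $M(a)$ is finitely generated.
\end{enumerate}
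\end{proposition}

\begin{proof}
In case~(1), $P$ is the free category on a directed graph, so $H^n(P;-)=0$ for $n\ge2$ \cite{BW}. In case~(2), $H^n(P;-)=0$ for $n\ge3$. In both cases $\Ext^4_P=0$ by \eqref{eq:BW}.

In case~(3), $H^4(P;-)=0$. Let $M'$ be the torsion subdiagram of $M$. Then $M/M'$ is pointwise free, so $\Ext_P^4(M/M',M)=0$. Hence $\Ext_P^4(M,M)\to\Ext_P^4(M',M)$ is injective. By naturality it sends $o(M)$ to the image of $o(M')$, so we may assume that $M$ is pointwise finite. Since $2o=0$, we may also assume that $M$ takes values in some $\mathcal A_n$.

Now $o(M)$ is the restriction along $M\colon P\to\mathcal A_n$ of the class of the tautological diagram on $\mathcal A_n$. By Lemma~\ref{lem:finite}, its image in $H^3(P;\Ext^1_\Z(M,M))$ is zero. So $o(M)=0$ by \eqref{eq:BW}.
\end{proof}

\begin{proposition}\label{prop:nonzero}
Let $(\E,R,k)=(\ell,\Z_{(p)},2p-2)$. There are a finite simplicial complex $W$ and a local system $L$ of finitely generated free abelian groups on $W$ such that $o(L_{(p)})\ne0$.
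\end{proposition}

\begin{proof}
Let $\Gamma=(\Z/p)^4$ and $\mathsf H^*=H^*(\Gamma;\F_p)$, and let $x_1,\dots,x_4$ be the standard basis of $\mathsf H^1$. Write $b$ for the integral Bockstein, a bar for reduction modulo $p$, and $y_i=\overline{bx_i}$. Put
\[
\zeta=b(x_1x_2x_3)+(bx_4)^2\in H^4(\Gamma;\Z).
\]
The Milnor operation $Q_1$ is a derivation with $Q_1x_i=y_i^p$ and $Q_1y_i=0$. So $Q_1\bar\zeta$ is the sum, with signs, of the six distinct monomials $x_ly_my_n^p$ with $\{l,m,n\}=\{1,2,3\}$. It is thus a nonzero element of the subring $\mathsf H'=H^*((\Z/p)^3;\F_p)$. Now $\mathsf H^*$ is free on $1,x_4$ over the polynomial ring $\mathsf H'[y_4]$, and $\bar\zeta$ is monic of degree two in $y_4$. Hence
\begin{equation}\label{eq:zeta}
\text{multiplication by $\bar\zeta$ is injective on $\mathsf H^*$, and }Q_1\bar\zeta\notin\bar\zeta\,\mathsf H^* .
\end{equation}

Let $L_0$ be the third syzygy in a resolution of $\Z$ by finitely generated free $\Z\Gamma$-modules. Then $\Ext^1_{\Z\Gamma}(L_0,\Z)=H^4(\Gamma;\Z)$, so $\zeta$ defines an extension
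\[
0\to\Z\xrightarrow{\ m\ }L\to L_0\to0 ,
\]
and $m_*\zeta=0$. For $n\ge3$ we have $H^n(\Gamma;L_0/p)\cong\mathsf H^{n-3}$, and the connecting map to $\mathsf H^{n+1}$ is multiplication by $\pm\bar\zeta$. By \eqref{eq:zeta},
\begin{equation}\label{eq:m}
m_*\colon\mathsf H^n\to H^n(\Gamma;L/p)\ \text{ is onto for $n\ge3$, with kernel $\bar\zeta\,\mathsf H^{n-4}$ for $n\ge4$.}
\end{equation}
Choose a finite simplicial complex $W$ with $\pi_1W=\Gamma$ and $\pi_nW=0$ for $2\le n\le k+6$. Its cohomology with local coefficients agrees with that of $\Gamma$ in all the degrees used below. We regard $m$ as a map from the constant diagram $R$ to $L_{(p)}$.

Suppose that $o(L_{(p)})=0$. Then $\epsilon$ has an $R$-linear section $\sigma\colon L_{(p)}\to\Theta L_{(p)}$. For the constant diagram there is the section $\sigma_0\colon R\otimes_\E\E\to R\otimes_\E R$. The map $q=\delta\sigma_0$ is, up to sign, the first $k$-invariant of $\ell$. This is a unit multiple of $bP^1$ (of $bSq^2$ if $p=2$), so $\overline{q(\zeta)}$ is a unit multiple of $Q_1\bar\zeta$.

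The maps $\sigma m$ and $\Theta(m)\sigma_0$ are $R$-linear lifts of $m$. So they differ by $\iota d$ for some $d\in[R,\Sigma^{k+1}L_{(p)}]=H^{k+1}(W;L_{(p)})$. Applying $\delta$ gives $\delta\sigma m=mq+d$, as maps of diagrams of spectra. We pass to cohomology and evaluate at $\zeta$. Since $m_*\zeta=0$ and $d$ is $R$-linear, we obtain
\[
0=m_*q(\zeta)\pm\zeta\cup d .
\]
By \eqref{eq:m}, $\bar d=m_*z$ for some $z\in\mathsf H^{k+1}$, so $\bar\zeta\cup\bar d=m_*(\bar\zeta z)=0$. Hence $m_*Q_1\bar\zeta=0$. By \eqref{eq:m} again, $Q_1\bar\zeta\in\bar\zeta\,\mathsf H^*$, which contradicts \eqref{eq:zeta}.
\end{proof}

In particular, the class $o$ for $ku$ is the nonzero element of $\THH^4(\Z)$. The next corollary shows that the height bounds in Proposition~\ref{prop:vanish} are optimal.

\begin{corollary}\label{cor:heights}
Let $\E=ku$. There are diagrams $M$ with $o(M)\ne0$ of each of the following kinds:
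\begin{enumerate}
\item a diagram of finitely generated free abelian groups on a face poset of height five;
\item a diagram of countable torsion-free abelian groups on a face poset of height four.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $W$ and $L$ from Proposition~\ref{prop:nonzero} with $p=2$. The class $o(L)\in H^4(W;\End L)$ is nonzero, and remains so on the $4$-skeleton of $W$. This gives~(1).

For~(2) we rigidify $L$ using odd primes, in the manner of the classical constructions of rigid torsion-free groups. Let $P'$ be the face poset of $W$. Put $L'=L\oplus\Z$, of rank $r$ say, and write $L'_{ab}\colon L'(a)\to L'(b)$ for its structure maps, which are isomorphisms. For each $a\in P'$ choose a basis $w_{a,1},\dots,w_{a,r}$ of $L'(a)$, and let $w_{a,0}$ be the sum of the basis. Choose pairwise distinct odd primes $q_{a,i}$, and define
\[
M(b)=L'(b)+\sum_{a\le b}\sum_{i=0}^r\Z[1/q_{a,i}]\,L'_{ab}w_{a,i}\ \subset\ L'(b)\otimes\Q .
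\]
Then $M$ is a diagram and $M_{(2)}=L'_{(2)}$.

Let $a\le b$. Localising at $q_{a,i}$ shows that every element of $M(b)$ divisible by all powers of $q_{a,i}$ lies on the line through $L'_{ab}w_{a,i}$. So a homomorphism $M(a)\to M(b)$ sends each $w_{a,i}$ into that line. It is therefore a scalar multiple of $L'_{ab}$, and the scalar lies in $\Z_{(2)}$.

Suppose that $o(M)$ comes from $H^4(P';\Hom(M,M))$. Localising at $2$ gives $o(L'_{(2)})=\xi\cdot1$ for some $\xi\in H^4(W;\Z_{(2)})$. But $o(L'_{(2)})=o(L_{(2)})\oplus0$, because $\sigma_0$ splits \eqref{eq:o} for the constant diagram. The second summand forces $\xi=0$, and then $o(L_{(2)})=0$, a contradiction. So by \eqref{eq:BW}, $o(M)$ has nonzero image in $H^3(P';\Ext^1_\Z(M,M))$. Lemma~\ref{lem:subdiv} with $d=3$ now shows that $o(\mu^*M)\ne0$ on a face poset of height four.
\end{proof}

\section{\texorpdfstring{$K$}{K}-theory for Cuntz--Nica--Pimsner algebras and invariant ideals}\label{sec:K}

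We return to the setting of \S\ref{ssec:ps}. For an invariant ideal $I$, let $D(I)=B_I\rtimes\T^k$, with the dual action of $\Z^k$. The following proposition needs no hypothesis on the rank or on $K_1$. For higher-rank graphs, the spectral sequence is that of \cite{Evans}.

\begin{proposition}\label{prop:orbits}
Naturally in the invariant ideal $I$, we have
\[
K_*(D(I))\cong K_*(I)[t^{-1}]\qquad\text{and}\qquad K(B_I)\simeq K(D(I))_{h\Z^k}.
\]
In particular, there is a natural spectral sequence $H_m(C(K_n(I)))\Rightarrow K_{m+n}(B_I)$.
\end{proposition}

\begin{proof}
Let $\theta_{m,n}$ be the matrix units on $\ell^2(\Z^k)$. We identify $D(I)$ with the closed span of the elements $b\otimes\theta_{m,n}$ with $b\in B_I$ of degree $n-m$. The dual action translates both indices. For $n\in\Z^k$, let $D_n(I)$ be the closed span of
\[
\psi(x)\psi(y)^*\otimes\theta_{n-l,\,n-m}\qquad(l,m\in\N^k,\ x\in X_lI,\ y\in X_mI).
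\]
Then $D_n(I)\cong\K(\bigoplus_lX_lI)$. It is an ideal of $D_n(A)$, and contains $\psi(I)\otimes\theta_{n,n}$ as a full corner. So $K_*(D_n(I))\cong K_*(I)$.

For $a\in I$ and $c\in\N^k$ we have $\phi_c(a)\in\K(X_cI)$ and $\psi(a)=\psi^{(c)}(\phi_c(a))$. Hence $D_n(I)\subset D_{n+c}(I)$, and this inclusion induces the map on $K_*(I)$ given by $X_cI$. In particular, the $t_i$ commute. The union of the $D_n(A)$ is dense in $D(A)$. So the closure of the union of the $D_n(I)$ is the ideal generated by the corners $\psi(I)\otimes\theta_{n,n}$, which is $D(I)$.

Continuity of $K$-theory gives the first isomorphism, and we orient the dual action so that its generators act as the $t_i$. Takai duality gives $D(I)\rtimes\Z^k\cong B_I\otimes\K$, naturally in $I$, and \eqref{eq:BC} gives the second assertion. The last one is the homotopy orbit spectral sequence combined with \eqref{eq:loc}.
\end{proof}

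For the rest of this section, $k=2$ and $\E=ku$. If $K_1(I)=0$, define the connective $ku$-module
\[
Y(I)=\big(\tau_{\ge0}K(D(I))\big)_{h\Z^2}.
\]
The homotopy of $K(D(I))$ is even, so $\Z\otimes_{ku}\tau_{\ge0}K(D(I))$ is the discrete module $K_0(D(I))$. Proposition~\ref{prop:orbits} and \eqref{eq:loc} therefore give natural equivalences
\begin{equation}\label{eq:Y}
\Z\otimes_{ku}Y(I)\simeq C(I)\qquad\text{and}\qquad Y(I)[v^{-1}]\simeq K(B_I).
\end{equation}
By \eqref{eq:v}, the map $v\colon\pi_nY(I)\to\pi_{n+2}Y(I)$ is bijective for $n\ge1$. Hence $K_1(B_I)=\pi_1Y(I)=H_1(I)$ and $K_0(B_I)=\pi_2Y(I)$, and \eqref{eq:v} yields the sequence \eqref{eq:ses}.

\begin{remark}
The map $j$ obtained here is induced by $\psi\colon I\to B_I$, as in \cite{aHNS}. So our $\tau$ differs from the one there by at most a natural automorphism of $H_2$, and statements about splittings hold for either. The hypothesis $K_1(I)=0$ is needed for \eqref{eq:ses} even when $K_1(A)=0$: consider trivial bimodules and $I=C_0((0,1))\subset C([0,1])$.
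\end{remark}

\begin{theorem}\label{thm:one}
Let $k=2$ and let $I$ be an invariant ideal. Suppose that $K_1(I)=K_1(A/I)=0$ and that $K_0(I)$ and $K_0(A/I)$ are free. Let $H_*(A/I)$ denote the homology of $C(A)/C(I)$. Then there are isomorphisms $K_0\cong H_0\oplus H_2$ and $K_1\cong H_1$ for $B_I$, $B$ and $B/B_I$ that carry the six-term exact sequence to the long exact sequence
\[
0\to H_2(I)\to H_2(A)\to H_2(A/I)\to H_1(I)\to\cdots\to H_0(A)\to H_0(A/I)\to0,
\]
with degrees read modulo two. In particular, $K_0(B_I)\to K_0(B)$ is the direct sum of the maps induced on $H_0$ and $H_2$.
\end{theorem}

\begin{proof}
Let $Y''$ be the cofibre of $Y(I)\to Y(A)$. It is connective, and \eqref{eq:Y} gives $\Z\otimes_{ku}Y''\simeq C(A)/C(I)$ and $Y''[v^{-1}]\simeq K(B/B_I)$. So $B/B_I$ also has a sequence \eqref{eq:ses}, and $K_1(B/B_I)=H_1(A/I)$.

The homotopy sequence of $Y(I)\to Y(A)\to Y''$ maps both to the six-term sequence and to the long exact sequence in homology. Thus the two boundary maps in $K$-theory are $\partial\circ\tau$ and $j\circ\partial$, where $\partial$ is the boundary map in homology. It remains to choose sections of the three maps $\tau$ that commute with the maps $i$ and $q$ induced by inclusion and quotient.

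The three groups $H_2$ are subgroups of free abelian groups, so they are free. Choose any sections $\sigma'$ for $I$ and $\sigma''$ for $A/I$. The image of $H_2(A)$ in $H_2(A/I)$ is free, so $H_2(A)=H_2(I)\oplus N$ with $N$ free. Choose a section $\sigma_1$ of $\tau$ over $N$. Then $q\sigma_1-\sigma''q$ takes values in $j(H_0(A/I))$. Since $H_0(A)\to H_0(A/I)$ is onto, this difference equals $qjh$ for some $h\colon N\to H_0(A)$. Define $\sigma=i\sigma'$ on $H_2(I)$ and $\sigma=\sigma_1-jh$ on $N$. Then $\sigma i=i\sigma'$ and $q\sigma=\sigma''q$.
\end{proof}

Now let $P$ be a finite set of nonzero invariant ideals, ordered by inclusion. For $I\in P$, let $I^-$ be the sum of the members of $P$ properly contained in $I$. We call $P$ \emph{admissible} if $P\cup\{0\}$ is closed under intersections and if, for each $I\in P$, the group $K_0(I/I^-)$ is free and $K_1(I/I^-)=0$.

\begin{lemma}\label{lem:proj}
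If $P$ is admissible, then $K_1(I)=0$ for $I\in P$, and $I\mapsto K_0(I)$ is a projective diagram on $P$.
\end{lemma}

\begin{proof}
List the members of $P$ contained in $I$ as $J_1,\dots,J_n=I$, in an order extending inclusion. Put $S_r=J_1+\dots+J_r$. Distributivity and closure under intersections give $J_r\cap S_{r-1}=J_r^-$, so $S_r/S_{r-1}\cong J_r/J_r^-$. By induction, $K_1(S_r)=0$ and
\[
0\to K_0(S_{r-1})\to K_0(S_r)\to K_0(J_r/J_r^-)\to0
\]
is exact. In particular, $K_0(J)\to K_0(J/J^-)$ is onto for each $J\in P$, and we choose a section once and for all. These sections identify $K_0(I)$ with $\bigoplus_{J\subset I}K_0(J/J^-)$, naturally in $I$. So the diagram has the form $\Z V$ for a labelled set $V$.
\end{proof}

\begin{theorem}\label{thm:family}
Let $k=2$ and let $P$ be an admissible family of invariant ideals. Regard \eqref{eq:ses} as an extension of diagrams on $P$. Choose a projective resolution $F$ of the diagram $H_0$, and a chain map to $F$ from the Koszul complex $C$ that induces the identity on $H_0$. Let $\kappa\colon H_2\to\Syz H_0$ be its restriction.
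\begin{enumerate}
\item The class of \eqref{eq:ses} is the image of $o(H_0)$ under
\[
\Ext_P^4(H_0,H_0)\cong\Ext^1_P(\Syz H_0,H_0)\xrightarrow{\ \kappa^*\ }\Ext^1_P(H_2,H_0).
\]
In particular, it has order at most two, and the functor $I\mapsto K_0(B_I)$ on $P$ is determined up to isomorphism by $C$.
\item The sequences \eqref{eq:ses} split compatibly with all inclusions in $P$ if $P$ is totally ordered, if $P$ has height at most three, or if $P$ has height at most four and every $H_0(I)$ is finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:proj}, $C$ is a complex of projective diagrams in degrees $0,1,2$. By \eqref{eq:Y} and Proposition~\ref{prop:ext}, the class of \eqref{eq:ses} is $\pm e(C)$. Lemma~\ref{lem:e} and the relation $2o=0$ give~(1). Proposition~\ref{prop:vanish} then gives~(2).
\end{proof}

\section{Example: rank-two Deaconu--Renault groupoids}\label{sec:DR}

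In the setting of \S\ref{ssec:DR}, every subquotient of $C_0(\Omega)$ has free $K_0$ and trivial $K_1$. So for $k=2$, Theorem~\ref{thm:one} applies to every open invariant set. Theorem~\ref{thm:family} applies to every finite family of nonempty open invariant sets that is closed under nonempty intersections. In this section we show that Theorem~\ref{thm:family}(2) is optimal already for $2$-graphs, for which we follow the conventions of \cite{KP}.

\subsection*{Labelled higher-rank graphs}
Let $P$ be a face poset. A \emph{labelled $k$-graph} is a row-finite $k$-graph $\Lambda$ with a surjection $\lab\colon V=\Lambda^0\to P$, such that $\lab s(\lambda)\le\lab r(\lambda)$ for all $\lambda$, and such that every vertex has a loop of each degree $e_i$. The maps $t_iw=\sum_{\lambda\in w\Lambda^{e_i}}s(\lambda)$ are commuting endomorphisms of the diagram $\Z V$.

Because of the loops, the shifts on the infinite-path space $\Omega$ are surjective, so they define an action $T$ as in \S\ref{ssec:DR}, with $C^*(G_T)=C^*(\Lambda)$. For $a\in P$, let $U_a$ be the open invariant set of infinite paths that meet $V_{\le a}$. The sets $V_{\le a}$ are hereditary, so $U_a\cap U_b$ is $U_{a\cap b}$, or is empty if the simplices $a$ and $b$ are disjoint. Repeating the loops at a vertex with label $a$ gives a path that lies in $U_b$ exactly when $a\le b$. Hence $(U_a)_{a\in P}$ is an admissible family, isomorphic to $P$ as a poset.

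The map $\Z V(a)\to C_c(U_a,\Z)$, $w\mapsto1_{Z(w)}$, is injective and commutes with the $t_i$. The target is spanned by the functions $1_{Z(\lambda)}$ with $s(\lambda)\in V_{\le a}$, and $t^{d(\lambda)}1_{Z(\lambda)}=1_{Z(s(\lambda))}$. So the map becomes bijective after inverting the $t_i$. By \eqref{eq:loc}, we obtain a quasi-isomorphism of complexes of diagrams
\begin{equation}\label{eq:graph}
C(\Z V)\longrightarrow C(U_\bullet).
\end{equation}

Our graphs will have the following form. The vertex set is a disjoint union of labelled sets $V_S$, indexed by $S\subset\{1,\dots,k\}$, and $t_i=1+u_i$. Here $u_i$ maps $\Z V_S$ to $\Z V_{S\setminus\{i\}}$ if $i\in S$, and is zero on $\Z V_S$ otherwise. The Koszul complex is the sum of terms $\Z V_S\otimes e_{S'}$, where $e_{S'}$ is the standard basis of $\bigwedge^*\Z^k$. Its differential preserves $1_S-1_{S'}\in\Z^k$. Taking the terms with $S=S'$ shows that
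\begin{equation}\label{eq:summand}
\text{the total complex of the cube $(\Z V_S,u_i)$ is a direct summand of $C(\Z V)$.}
\end{equation}

\begin{lemma}\label{lem:2graph}
Let $\E=ku$, and let $M$ be a diagram of countable abelian groups on a face poset, with $o(M)\ne0$. Then there is a labelled $2$-graph with $e(C(\Z V))\ne0$. If $M$ is finitely generated, then $V$ can be chosen finite.
\end{lemma}

\begin{proof}
Write $\N V$ for the diagram of free commutative monoids on a labelled set $V$. Any diagram $N$ of countable commutative monoids is a pointwise quotient of $\N V$ for $V=\bigsqcup_aN(a)$. We use this three times. First choose a surjection $\N V_\emptyset\to M$. Next choose $V_1=V_2$ and a map $f\colon\N V_1\to\N V_\emptyset$ whose image is the preimage of $0$. Finally choose a surjection
\[
(g_1,g_2)\colon\N V_{12}\to\{(x,y)\in\N V_1\times\N V_2:fx=fy\}.
\]
We claim that the sequence
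\[
\Z V_{12}\xrightarrow{(g_1,-g_2)}\Z V_1\oplus\Z V_2\xrightarrow{(f,f)}\Z V_\emptyset\longrightarrow M\longrightarrow0
\]
is exact. If $x,y\in\N V_\emptyset(a)$ have the same image in $M(a)$, choose $z\in\N V_\emptyset(a)$ with the opposite image. Then $x+z$ and $y+z$ lie in the image of $f$, and hence $x-y$ lies in the image of $(f,f)$. If $x,y\in\Z V_1(a)$ and $fx=fy$, choose $z\in\N V_1(a)$ such that $x+z$ and $y+z$ are nonnegative. Then $(x+z,y+z)$ and $(z,z)$ lie in the image of $(g_1,g_2)$. This proves the claim.

Let $F$ be a projective resolution of $M$. By exactness, there is a chain map over $M$ from $F_{\le2}$ to the total complex of this square. If $M$ is finitely generated, take each $F_n$ finitely generated. The chain map then involves only finitely many vertices. In that case we replace the $V_S$ by finite subsets that contain these vertices, contain a vertex of every label, and are closed under $f$, $g_1$ and $g_2$. In either case, the chain map is split injective on $H_0$.

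On the disjoint union $V$ of the four sets, define $u_1$ to be $g_2$ on $V_{12}$ and $f$ on $V_1$. Define $u_2$ to be $g_1$ on $V_{12}$ and $f$ on $V_2$. Both are zero elsewhere. The nonnegative integer matrices $1+u_1$ and $1+u_2$ commute, so they are the adjacency matrices of a $2$-graph \cite[\S6]{KP}, and this $2$-graph is labelled. Now apply \eqref{eq:summand} and Lemma~\ref{lem:e}(3).
\end{proof}

We use the following theorem of Miyata \cite[Theorem~1]{Miyata}. Let $0\to M'\to M\to M''\to0$ be an exact sequence of finitely generated modules over an algebra that is finitely generated as a module over a commutative Noetherian ring. If $M\cong M'\oplus M''$, then the sequence splits.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item There are a $2$-graph with finitely many vertices and edges, and an admissible family $P$ of height five of open invariant subsets of its infinite-path space, such that the diagrams
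\[
U\mapsto K_0(C^*(G_T|_U))\qquad\text{and}\qquad U\mapsto H_0(U)\oplus H_2(U)
\]
on $P$ are not isomorphic.
\item There are a row-finite $2$-graph and an admissible family of height four for which the sequences \eqref{eq:ses} have no compatible splittings.
\end{enumerate}
In both cases the shifts are surjective, and the class of \eqref{eq:ses} has order exactly two.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:2graph} to the two diagrams of Corollary~\ref{cor:heights}. By \eqref{eq:Y}, \eqref{eq:graph} and Proposition~\ref{prop:ext}, the class of \eqref{eq:ses} over $(U_a)_{a\in P}$ is $\pm e(C(\Z V))\ne0$. Its order is two by Theorem~\ref{thm:family}. In case~(1), all the diagrams are finitely generated modules over the incidence algebra, so Miyata's theorem excludes any isomorphism with $H_0\oplus H_2$.
\end{proof}

\section{Application: Deaconu--Renault groupoids of arbitrary rank}\label{sec:higher}

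Let $T$ be as in \S\ref{ssec:DR}, with $k$ arbitrary. We say that a spectrum has \emph{dimension at most $k$} if it is connective, its homology vanishes above degree $k$, and its $k$th homology group is free. Equivalently, it has a cell structure with cells in dimensions $0,\dots,k$.

\begin{lemma}\label{lem:model}
There is a functor $E$ from open invariant subsets of $\Omega$ to connective spectra, with natural equivalences
\[
KU\wedge E(U)\simeq K(C^*(G_T|_U))\qquad\text{and}\qquad H\Z\wedge E(U)\simeq C(U).
\]
For $U'\subset U$, the cofibre of $E(U')\to E(U)$ has dimension at most $k$.
\end{lemma}

\begin{proof}
The algebra $D(U)=D(C_0(U))$ is the $C^*$-algebra of the skew product $\widetilde G_U=G_T|_U\times_c\Z^k$, which is equivalent to an AF groupoid. So the homology of $\widetilde G_U$ is concentrated in degree zero, where the canonical map identifies it with the torsion-free group $K_0(D(U))$ \cite[\S\S5--6]{FKPS}.

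Let $\mathbb K(U)$ be Li's spectrum of $\widetilde G_U$, the group completion of the permutative category of compact open bisections. Its homology is the homology of $\widetilde G_U$ \cite[Theorem~A]{Li}, so it is a Moore spectrum for $K_0(D(U))$.

Taking indicator functions maps Li's category to the permutative groupoid of projections and partial isometries in the matrix algebras over $D(U)$. Group completion, followed by the comparison map from algebraic to topological $K$-theory, gives a map $\mathbb K(U)\to K(D(U))$. This construction is functorial for isomorphisms onto open subgroupoids, so the map is $\Z^k$-equivariant and natural in $U$. It is bijective on $\pi_0$. Since $K_0(D(U))$ is torsion-free and $K_1(D(U))=0$, the induced map $KU\wedge\mathbb K(U)\to K(D(U))$ is an equivalence.

Put $E(U)=\mathbb K(U)_{h\Z^k}$. Proposition~\ref{prop:orbits} and \eqref{eq:loc} give the two equivalences. The homology of the cofibre is the Koszul homology of the free group $C_c(U\setminus U',\Z)$, which gives the last statement.
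\end{proof}

For $k>2$, commuting matrices need not come from a $k$-graph, so we need a coherent form of Lemma~\ref{lem:2graph}. It is proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:kgraph}
Let $(\E,R,k)=(\ell,\Z_{(p)},2p-2)$. Let $L$ be a diagram of finitely generated free abelian groups on a face poset, with $o(L_{(p)})\ne0$. Then there is a labelled $k$-graph with finite vertex set $V$ such that $e(C(\Z V)_{(p)})\ne0$.
\end{lemma}

\begin{theorem}\label{thm:higher}
Let $k\ge1$ and let $R$ be a subring of $\Q$. The following are equivalent.
\begin{enumerate}
\item Every prime $p\le k/2+1$ is invertible in $R$.
\item For every action $T$ of $\N^k$ as in \S\ref{ssec:DR}, there are isomorphisms
\[
K_i(C^*(G_T|_U))\otimes R\cong\bigoplus_{n\equiv i\ (\mathrm{mod}\ 2)}H_n(U)\otimes R\qquad(i=0,1)
\]
that are natural for all inclusions of open invariant sets $U$.
\end{enumerate}
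When~(1) holds, the isomorphisms can be chosen so that, for all $U'\subset U$, they extend to an isomorphism between the six-term sequence and the long exact sequence in homology, with coefficients in $R$.
\end{theorem}

\begin{proof}
Suppose that~(1) holds. Put $m=\lfloor k/2\rfloor$, and let $KU_R$ be the localisation of $KU$ with coefficients $R$. Every prime $p$ not inverted in $R$ satisfies $2p-2>2m$. So $H^n(H\Z;R)=0$ for $0<n\le2m+1$. The obstructions to extending the truncation $\tau_{\ge0}KU_R\to HR$ over $\tau_{\ge-2m}KU_R$ lie in these groups for $n=3,5,\dots,2m+1$. We thus obtain a map $\tau_{\ge-2m}KU_R\to HR$ that is bijective on $\pi_0$.

Let $Z$ have dimension at most $k$. The homotopy of $Z\wedge\tau_{\le-2m-2}KU_R$ vanishes above degree $k-2m-2<0$. So for $n\ge0$ we have natural maps
\[
\ch_n\colon KU_n(Z)\otimes R\cong\pi_n(Z\wedge\tau_{\ge-2m}KU_R)\longrightarrow H_n(Z;R).
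\]
Using Bott periodicity, assemble them into $\ch\colon KU_i(Z)\otimes R\to\bigoplus_{n\equiv i}H_n(Z;R)$. For a cofibre sequence of spectra of dimension at most $k$, we have $\partial\ch_n=\ch_{n-1}\partial$ when $n\ge1$, and $\partial\ch_0=0$ because $H_{-1}=0$. So $\ch$ commutes with boundary maps. It is bijective on wedges of $n$-spheres for $0\le n\le k$. By induction over skeleta and the five lemma, it is bijective for every such $Z$. Lemma~\ref{lem:model} now gives~(2) and the final statement.

Conversely, suppose that some prime $p\le k/2+1$ is not invertible in $R$. Then $R\subset\Z_{(p)}$, so it suffices to disprove~(2) over $\Z_{(p)}$. Taking the product of an action with the translation action of $\N$ on $\Z$ raises the rank by one. It tensors the algebras with $\K$, and does not change their $K$-theory or the Koszul homology as functors of $U$. So we may assume that $k=2p-2$.

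Take the $k$-graph provided by Proposition~\ref{prop:nonzero} and Lemma~\ref{lem:kgraph}, and put $Y(a)=\ell\wedge E(U_a)$. By Lemma~\ref{lem:model} and \eqref{eq:graph}, we have $\Z_{(p)}\otimes_\ell Y\simeq C(\Z V)_{(p)}$. Writing $H_n$ for the $p$-local homology diagrams, Proposition~\ref{prop:ext} shows that
\begin{equation}\label{eq:nonsplit}
0\to H_0\to\pi_kY\to H_k\to0
\end{equation}
does not split.

The spectrum $KU_{(p)}$ is the sum of the $\Sigma^{2i}\ell[v^{-1}]$ for $0\le i\le p-2$. By \eqref{eq:v}, we have $\pi_nY=\pi_nY[v^{-1}]$ for $n\ge1$, and $\pi_nY=H_n$ for $0<n<k$. Hence, as diagrams on $P$,
\[
K_0(C^*(G_T|_{U_\bullet}))_{(p)}\cong\pi_kY\oplus H',\qquad\text{where }H'=\bigoplus_{0<2i<k}H_{2i}.
\]
Suppose that this diagram were isomorphic to $H_0\oplus H'\oplus H_k$. Miyata's theorem would split the sequence $0\to H_0\to\pi_kY\oplus H'\to H_k\oplus H'\to0$. A retraction onto $H_0$ would then restrict to one for \eqref{eq:nonsplit}. This contradiction shows that~(2) fails.
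\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{lem:subdiv}, \ref{lem:finite} and \ref{lem:kgraph}}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:subdiv}]
Let $c$ be an $n$-cochain on $P$ with $n\le d$, and let $\alpha=\{a_0<\dots<a_n\}$ be a chain in $P'$. Define
\[
(Sc)(\alpha)=\sum\pm c(\alpha_0\subsetneq\dots\subsetneq\alpha_n=\alpha).
\]
The sum runs over the $n$-simplices of the barycentric subdivision of $\alpha$, with their orientation signs, and each term is transported from $\mathcal M(\max\alpha_0,a_n)$ to $\mathcal M(a_0,a_n)$. Interior faces cancel in pairs, as for constant coefficients, so $S\partial c=\partial Sc$ when $n<d$. Only the flag $\alpha_i=\{a_0,\dots,a_i\}$ has strictly increasing maxima, so $S\mu^*$ is the identity. Thus if $z$ is a $d$-cocycle with $\mu^*z=\partial c$, then $z=\partial Sc$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
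For finite abelian groups $G$ and $G'$, there are natural isomorphisms
\[
\Ext^1_\Z(G,G')\cong G^\vee\otimes G'\cong\Hom(G',G)^\vee,
\]
where $\vee$ denotes $\Hom(-,\Q/\Z)$. So the complex computing $H^*(\mathcal A_n;\Ext^1_\Z)$ is dual to the complex
\[
\bigoplus_{G_0\to\dots\to G_r}\Hom(G_r,G_0).
\]
Put $G=\bigoplus_{i=1}^n\Z/2^i$ and $S_n=\End G$. Then $\mathcal A_n$ is equivalent to the category of finitely generated projective $S_n$-modules. By the theorem of Pirashvili and Waldhausen \cite{PW}, the homology of the last complex is $\THH_*(S_n)$. So it suffices to show that $\THH_3(S_n)=0$.

Let $f\in S_n$ be the projection onto the summand $\Z/2$, so that $fS_nf=\F_2$. Multiplication identifies $S_nf\otimes_{\F_2}fS_n$ with $\Hom(G/2G,G[2])$, which is the kernel of the restriction map $S_n\to\End(2G)\cong S_{n-1}$. This kernel has order $2^{n^2}$, and $|S_n|=2^{\sum_{i,j}\min(i,j)}$, so the restriction map is onto.

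Since $\F_2$ is a field, the tensor product above is also the derived one. Thus $S_nfS_n$ is a stratifying ideal \cite{CPS}, and the perfect derived categories of $\F_2$, $S_n$ and $S_{n-1}$ form a localisation sequence. By \cite{BM}, there is a cofibre sequence
\[
\THH(\F_2)\to\THH(S_n)\to\THH(S_{n-1}).
\]
As $S_1=\F_2$ and $\THH_3(\F_2)=0$, the result follows by induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kgraph}]
Let $\mathcal C$ be the $\infty$-category of diagrams of $E_\infty$-monoids in spaces on $P$. For a labelled set $V$, let $\mathcal FV(a)$ be the groupoid of finite sets over $V_{\le a}$. These are the free objects of $\mathcal C$: a map $\mathcal FV\to N$ is a point of $\prod_{w\in V}N(\lab w)$. So they span a $(2,1)$-category $\mathcal B$, whose morphisms $\mathcal FV\to\mathcal FV'$ are the spans $V\leftarrow J\to V'$ that have finite fibres over $V$ and do not increase labels.

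The free objects on finite sets are compact projective generators of $\mathcal C$. Hence every object of $\mathcal C$ is the realisation of a simplicial object of $\mathcal B$ \cite[Lemma~5.5.8.13 and \S5.5.8]{HTT}. By the Barratt--Priddy--Quillen theorem, the group completion of $\mathcal FV(a)$ is the wedge of sphere spectra indexed by $V_{\le a}$.

\emph{Step 1: a cube.} Choose a map $\mathcal FV_{-1}\to L$ that is pointwise onto, with every label occurring in $V_{-1}$. Let $N$ be the union of the components over $0$. The cofibre $Q$ of $N\to\mathcal FV_{-1}$ is the bar construction $|\mathcal FV_{-1}\times N^\bullet|$. At each $a$, the part of $Q(a)$ over $0\in L(a)$ is $|N(a)\times N(a)^\bullet|$, which is contractible. Since $Q(a)\to L(a)$ is onto, it follows that $Q(a)$ is grouplike, and then that $Q\simeq L$. So $L$ is the cofibre of the group completion of $N\to\mathcal FV_{-1}$.

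Write $N=|\mathcal FV_\bullet|$. The resulting augmented simplicial object restricts to a cube $S\mapsto\mathcal FV_S$ in $\mathcal B$, where $S\subset\{1,\dots,k\}$ and $V_S=V_{|S|-1}$. After group completion, the colimit over nonempty $S$ is the $(k-1)$-skeleton of the realisation \cite[Lemma~1.2.4.17]{HA}. So it maps to the group completion of $N$ with $k$-connective cofibre. Hence the total cofibre of the group-completed cube maps to the Eilenberg--Mac Lane diagram $HL$ with $(k+1)$-connective cofibre.

It follows that the total complex of the cube $(\Z V_S)$ has the homology of $HL$ in degrees below $k=2p-2$. After localising at $p$, it therefore has $H_0=L_{(p)}$ and is exact in degrees $1,\dots,k-1$.

\emph{Step 2: a finite cube.} Let $F$ be a resolution of $L_{(p)}$ by finitely generated projective diagrams. By Step~1, there is a chain map over $L_{(p)}$ from $F_{\le k}$ to the localised total complex. It involves only finitely many vertices. The spans have finite fibres, so these vertices lie in finite subsets of the $V_S$ that are closed under the spans and contain every label. We restrict the cube to these subsets. The chain map is still split injective on $H_0$.

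\emph{Step 3: a $k$-graph.} For any category $\mathcal J$, the category of functors $\mathcal J\to\mathcal B$ is semiadditive. An arrow $u\colon N_1\to N_0$ in it gives the endomorphism
\[
\begin{pmatrix}1&0\\u&1\end{pmatrix}\quad\text{of}\quad N_1\oplus N_0 .
\]
The one-object category $B\N$ is free on one arrow, so this is a functor $B\N\times\mathcal J\to\mathcal B$. Applying this construction in each of the $k$ directions in turn converts the cube into a functor $B\N^k\to\mathcal B$, with value $\mathcal FV$ for $V=\bigsqcup_SV_S$.

Such a functor consists of finite spans $V\leftarrow\Lambda^n\to V$ with $\Lambda^0=V$, together with associative and unital bijections $\Lambda^m\times_V\Lambda^n\to\Lambda^{m+n}$. This is precisely a $k$-graph. Its adjacency matrices are $1+u_i$, where the $u_i$ are the maps of the cube, so it is labelled. Now \eqref{eq:summand}, Step~2 and Lemma~\ref{lem:e}(3) show that $e(C(\Z V)_{(p)})\ne0$.
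\end{proof}

\end{document}
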